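\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{\bf\Large A short proof of the density Hajnal--Szemer\'{e}di theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many edges can an $n$-vertex graph have if it does not contain $k+1$ vertex-disjoint copies of $K_r$? Erd\H{o}s and Gallai answered this for $r=2$, and Allen, B\"ottcher, Hladk\'y, and Piguet did so for $r=3$ and large $n$. For $r=4$, Hou, Hu, Liu, and Zhang found the answer up to an additive $O(n)$ term, for all $n\ge 4k\ge 0$, by a long case analysis followed by quadratic optimization in nine variables.

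We give a short, self-contained proof of their theorem. It is an induction in which we delete a vertex, a copy of $K_4$, or one of each. The same argument works for every $r\ge3$ and confirms their conjecture for $r\ge5$.
\end{abstract}

\section{Introduction}\label{SEC:Intro}
\subsection{Motivation and main results}
For a graph $G$, we write $|G|$ for its number of edges and $\nu(K_r,G)$ for the largest number of vertex-disjoint copies of $K_r$ in it. Let $\ex(n,(k+1)K_r)$ be the maximum of $|G|$ over the $n$-vertex graphs with $\nu(K_r,G)\le k$.

The minimum degree that forces $\nu(K_r,G)>k$ is known from the theorems of Corr\'adi--Hajnal~\cite{CH63} and Hajnal--Szemer\'edi~\cite{HS70}. The number of edges is harder to handle, because the shape of the extremal graph changes with $k/n$. Tur\'an's theorem~\cite{Tur41} is the case $k=0$, and the Erd\H{o}s--Gallai theorem~\cite{EG59} is the case $r=2$. Erd\H{o}s~\cite{Erd62}, Moon~\cite{Moon68}, and Simonovits~\cite{Sim68} dealt with $k$ small compared with $n$, and Akiyama--Frankl~\cite{AF85} dealt with perfect tilings. Allen--B\"ottcher--Hladk\'y--Piguet~\cite{ABHP15} found the exact value for $r=3$, large $n$, and all $k$, and asked about larger cliques. The following theorem is their question's asymptotic answer for $r=4$.

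\begin{theorem}[Hou--Hu--Liu--Zhang~\cite{HHLZ}]\label{THM:K4}
For all integers $n\ge 4k\ge0$ we have $\ex(n,(k+1)K_4)=\Xi(n,k)+O(n)$, where
\[
\Xi(n,k):=
\begin{cases}
\frac{n^2}{3}+\frac{kn}{3}-\frac{k^2}{6}, & 0\le k\le \frac{2n}{13},\\[0.4em]
\frac{n^2}{3}+2k^2, & \frac{2n}{13}\le k\le \frac n6,\\[0.4em]
\frac{n^2}{4}+kn-k^2, & \frac n6\le k\le \frac{(4-\sqrt2)n}{14},\\[0.4em]
3kn-\frac{9k^2}{2}, & \frac{(4-\sqrt2)n}{14}\le k\le \frac{(11+\sqrt7)n}{57},\\[0.4em]
n^2-8kn+24k^2, & \frac{(11+\sqrt7)n}{57}\le k\le \frac n4.
\end{cases}
\]
\end{theorem}

The proof in~\cite{HHLZ} splits a maximum $K_4$-tiling into six families, bounds the edges within and between these families and the uncovered vertices by many local rearrangements, and then solves several optimization problems in nine variables. It also uses the main theorem of~\cite{ABHP15} and a stability theorem from~\cite{ABHP14}.

We derive Theorem~\ref{THM:K4} from three short lemmas and the first derivatives of five quadratic polynomials. The proof uses no outside result, and it gives the explicit bound
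\[
\ex(n,(k+1)K_4)\le \Xi(n,k)+19n .
\]
It also extends to all clique sizes, and so proves the conjecture in~\cite[Section~8]{HHLZ}.

\begin{theorem}\label{THM:Kr}
Fix $r\ge3$. For all integers $n\ge rk\ge0$, the number $\ex(n,(k+1)K_r)$ exceeds the largest number of edges among the graphs of Section~\ref{SUBSEC:constructions} by at most $O_r(n)$.
\end{theorem}

\textbf{Other related work}: Exact results for all $n$ are known when the number of cliques is very small. For example, Kostochka--Peng--Zhang~\cite{KPZ} treat four cliques of equal size, and Kostochka--Peng--Xiang--Zhang~\cite{KPXZ} treat three cliques of arbitrary sizes.

\subsection{Extremal constructions}\label{SUBSEC:constructions}
Let $r\ge3$ and $n\ge rk\ge 0$, and put $m:=n-rk$. Up to $O(n)$ edges, the following $r+1$ graphs on $n$ vertices are constructions from~\cite{HHLZ}, which generalize those of~\cite{ABHP15}.
\begin{itemize}
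\item For $1\le j\le r-1$, the graph $F_j$ is the join of a clique $X$ on $(r-j)k$ vertices and a balanced complete $j$-partite graph on $m+jk$ vertices. Every $K_r$ has at least $r-j$ vertices in $X$. There are $\frac{(m+jk)^2}{2j}+O(n)$ non-edges.
\item If $2(r-1)k\le n$, the graph $F_*$ arises from a balanced complete $(r-1)$-partite graph by turning a set $X$ of $2k$ vertices in one part into a clique. Every $K_r$ has at least two vertices in $X$. There are $\frac{n^2}{2(r-1)}-2k^2+O(n)$ non-edges.
\item If $(r-1)m\le n$, the graph $F_0$ consists of a complete $(r-1)$-partite graph with parts of size $m$, together with a clique on the other vertices that is joined to all parts but the first. No $K_r$ meets the first part. There are $mn-\frac{(r-1)m^2}{2}+O(n)$ non-edges.
\end{itemize}
Each of these graphs has at most $k$ disjoint copies of $K_r$. For $r=4$, the graphs $F_3,F_*,F_2,F_1,F_0$ give the five lines of $\Xi$, in this order. This proves the lower bound in Theorem~\ref{THM:K4}.

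\subsection{Setup}
Let $G$ be a graph on $n$ vertices. An \textbf{$s$-clique} is a set of $s$ pairwise adjacent vertices. For $S\subseteq V(G)$, let $N(S)$ be the set of vertices adjacent to every vertex of $S$. It is convenient to count missing edges, so we define
\[
h(v):=n-d(v),\qquad h(S):=\sum_{v\in S}h(v),\qquad \mu(G):=\binom{n+1}{2}-|G|.
\]
Thus $h(v)$ counts the non-neighbors of $v$, including $v$ itself, and $\mu(G)$ is $n$ plus the number of non-edges. We call $G$ \textbf{$r$-extendable} if each clique with at most $r$ vertices lies in an $r$-clique.

\medskip
\textbf{Outline of the proof}:
Write $n=m+4k$. Deleting a vertex lowers $m$ by one, and deleting a $4$-clique lowers $k$ by one. In a minimal counterexample, $h$ is therefore small on every vertex and on every $4$-clique. On the other hand, an exchange argument gives an $s$-clique $S$ with $1\le s\le3$ and $h(S)\ge m+sk-18$. We show that $S$ lies in a $4$-clique, and then $h$ is too large either on that clique or on a vertex of $S$. In the middle range of $k$, the key to extending $S$ is to delete a vertex and a $4$-clique \emph{at the same time}. When $m$ is small compared with $k$, we argue inside the set of vertices that lie in $4$-cliques, and finish with an extension of Tur\'an's theorem.

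\medskip
\textbf{Organization of the paper}:
Sections~\ref{SEC:Prelim} and~\ref{SEC:Local} contain the three lemmas, stated for any $r\ge3$. Theorem~\ref{THM:K4} is proved in Section~\ref{SEC:Global}, and Theorem~\ref{THM:Kr} in Section~\ref{SEC:Remarks}.

\section{Preliminaries}\label{SEC:Prelim}
The first two statements below are immediate from the definitions. The third follows from the first by adding one vertex at a time.

\begin{fact}\label{FACT:basic}
Let $G$ be a graph on $n\ge1$ vertices and let $S\subseteq V(G)$.
\begin{enumerate}[label=(\roman*)]
\item\label{F:nbr} $|N(S)|\ge n-h(S)$.
\item\label{F:del} $\mu(G)-\mu(G-S)$ equals $h(S)$ minus the number of non-edges inside $S$.
\item\label{F:ext} If $h(v)<\frac{n}{r-1}$ for every vertex $v$, then $G$ is $r$-extendable.
\end{enumerate}
\end{fact}

The next lemma is a slightly weakened form of a theorem of Allen--B\"ottcher--Hladk\'y--Piguet~\cite{ABHP13,ABHP14}. We include a proof. Like theirs, it counts the edges missing at a maximum clique.

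\begin{lemma}\label{LEM:Turan}
Let $z$ be a real number with $0\le z\le\frac{n}{r-1}$. If at least $z$ vertices of an $n$-vertex graph $G$ lie in no $r$-clique, then $\mu(G)\ge zn-\frac{(r-1)z^2}{2}$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of vertices lying in no $r$-clique of $G$. We delete the vertices one at a time, so that the current graph always contains $Z$ or is $K_r$-free. Suppose that $i$ vertices remain, let $Q$ be a maximum clique of the current graph, and compute $h$ in that graph. By maximality, every remaining vertex contributes at least $1$ to $h(Q)$.

If $|Q|\le r-1$, then some $v\in Q$ has $h(v)\ge\frac{i}{r-1}$. If $|Q|\ge r$, then all of $Z$ remains, $Q\cap Z=\emptyset$, and each vertex of $Z$ has at most $r-2$ neighbors in $Q$. Hence
\[
h(Q)\ge i+(|Q|-r+1)z\ge |Q|\cdot\min\left\{\tfrac{i}{r-1},\,z\right\}.
\]
In both cases we can delete a vertex $v\in Q$ with $h(v)\ge\min\{\frac{i}{r-1},z\}$, and the required property is preserved. By Fact~\ref{FACT:basic}~\ref{F:del},
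\[
\mu(G)\ge\sum_{i=1}^n\min\left\{\tfrac{i}{r-1},z\right\}
\ge\int_0^n\min\left\{\tfrac{x}{r-1},z\right\}\mathrm{d}x
=zn-\frac{(r-1)z^2}{2}.\qedhere
\]
\end{proof}

\section{Local estimation}\label{SEC:Local}
\subsection{A clique with few common neighbors}
Put $c_r:=(r-1)\binom r2$, so that $c_4=18$. Given $r$ and $k$, call an $s$-clique $S$ \textbf{poor} if
\[
1\le s\le r-1\quad\text{and}\quad |N(S)|\le (r-s)k+c_r .
\]
By Fact~\ref{FACT:basic}~\ref{F:nbr}, a poor $s$-clique in a graph on $m+rk$ vertices satisfies
\begin{equation}\label{equ:poor}
h(S)\ge m+sk-c_r .
\end{equation}

The following lemma is a variant of the degree sequence condition of Keevash--Mycroft~\cite{KM15} for almost perfect matchings in complexes. Its proof uses the lexicographically maximal packing of~\cite{ABHP15,HHLZ}. For $s=r-1$, the exchange in it is the greedy argument of R\"odl--Ruci\'nski--Szemer\'edi~\cite{RRS09}.

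\begin{lemma}\label{LEM:poor}
If $\nu(K_r,G)\le k$ and $G$ has more than $rk+c_r$ vertices, then $G$ has a poor clique.
\end{lemma}
\begin{proof}
Partition $V(G)$ into cliques of size at most $r$ so that $(a_r,\ldots,a_1)$ is lexicographically maximal, where $a_i$ is the number of parts of size $i$. Since $a_r\le k$, the parts of size less than $r$ cover more than $c_r$ vertices. So $a_s\ge r$ for some $s<r$, and we take the largest such $s$. Fix $r$ parts $S_1,\ldots,S_r$ of size $s$. We count their common neighbors according to the parts that contain them.

A part of size at most $s$ contains no vertex of $N(S_i)$, since moving such a vertex to $S_i$ would improve the partition. The parts of size strictly between $s$ and $r$ cover at most $c_r$ vertices, by the choice of $s$. Finally, we claim that each part $Q$ of size $r$ satisfies
\[
\sum_{i=1}^r|N(S_i)\cap Q|\le r(r-s).
\]
If not, then one term, say $|N(S_1)\cap Q|$, is at least $r-s+1$. As the sum exceeds $|Q|$, another term is positive, say $u\in N(S_2)\cap Q$. Move $u$ to $S_2$, and move $r-s$ vertices of $(N(S_1)\cap Q)\setminus\{u\}$ to $S_1$. The sizes $r,s,s$ of $Q,S_1,S_2$ become $s-1,r,s+1$, which improves the partition. This proves the claim.

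Altogether $\sum_{i=1}^r|N(S_i)|\le r(r-s)k+rc_r$, so some $S_i$ is poor.
\end{proof}

\subsection{Extending cliques}
\begin{lemma}\label{LEM:extend}
Suppose that an $n$-vertex graph $G$ has an $r$-clique, and that $h(Q)+h(v)<n$ for every $r$-clique $Q$ and every vertex $v\notin Q$. Then $G$ is $r$-extendable.
\end{lemma}
\begin{proof}
Suppose not, and let $S$ be a smallest clique that lies in no $r$-clique, so that $1\le|S|<r$. Fix $v\in S$. Among the $r$-cliques containing $S\setminus\{v\}$, choose $Q$ with the most neighbors of $v$. Then $v\notin Q$. Also, $Q\cup\{v\}$ is not a clique, since it contains $S$. So some $q\in Q$ is not adjacent to $v$, and necessarily $q\notin S$. By Fact~\ref{FACT:basic}~\ref{F:nbr}, there is a vertex $u\in N(Q\cup\{v\})$. Replacing $q$ by $u$ contradicts the choice of $Q$.
\end{proof}

\section{Global estimation}\label{SEC:Global}
Throughout this section $r=4$.

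\subsection{Definitions and inequalities}
Let $\tau:=\frac{3-\sqrt7}{2}=0.177\ldots$ be the smaller root of $2t^2-6t+1$. We divide the quadrant $x,y\ge0$ into five closed sectors according to the ratio $x/y$, and define a function $f$ by the following table. The last two columns give its partial derivatives.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccc}
\toprule
Sector & $x/y$ & $f(x,y)$ & $f_x$ & $f_y$\\
\midrule
$\Omega_0$ & $[0,\tau]$ & $4xy-x^2/2$ & $4y-x$ & $4x$\\
$\Omega_1$ & $[\tau,\sqrt2]$ & $(x+y)^2/2$ & $x+y$ & $x+y$\\
$\Omega_2$ & $[\sqrt2,2]$ & $(x+2y)^2/4$ & $x/2+y$ & $x+2y$\\
$\Omega_*$ & $[2,5/2]$ & $(x+4y)^2/6-2y^2$ & $(x+4y)/3$ & $4(x+y)/3$\\
$\Omega_3$ & $[5/2,\infty]$ & $(x+3y)^2/6$ & $x/3+y$ & $x+3y$\\
\bottomrule
\end{tabular}
\end{center}
Consecutive formulas for $f$ agree on their common ray, so $f$ is continuous. Substituting $x=n-4k$ and $y=k$ gives
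\begin{equation}\label{equ:Xi}
\Xi(n,k)=\frac{n^2}{2}-f(n-4k,k).
\end{equation}
Since $f(0,y)=0$ and $f_x\le x+4y$ in every sector, we also have
\begin{equation}\label{equ:trivial}
f(x,y)\le x(x+4y).
\end{equation}

\begin{proposition}\label{PROP:differences}
Let $m\ge19$ and $k\ge1$ be integers. Put $n:=m+4k$ and, for $a,b\in\{0,1\}$, put $\Delta_{ab}:=f(m,k)-f(m-a,k-b)$.
\begin{enumerate}[label=(\roman*)]
\item\label{P:1} If $m\ge 3k/2$, then $\Delta_{10}\le\min\{n/3,\ m/2+k\}$ and $\Delta_{01}\le m+3k$.
\item\label{P:2} If $k/2\le m\le 3k/2$, then $\Delta_{10}\le m+k$, $\Delta_{01}\le m+2k$, and $\Delta_{11}\le n$.
\item\label{P:3} If $m\le k/2$, then $\Delta_{01}\le m+k$ and $f(m,k)\le mn-3m^2/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
The numbers $\Delta_{10}$, $\Delta_{01}$, $\Delta_{11}$ are averages of $f_x$, $f_y$, $f_x+f_y$, respectively, along segments in the square $R:=[m-1,m]\times[k-1,k]$. So it suffices to bound these derivatives on $R$. On $R$ we have $x\ge18m/19$. In~\ref{P:2} and~\ref{P:3} we also have $k\ge13$, and hence $y\ge12k/13$.

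In~\ref{P:1}, we get $x/y\ge27/19>\sqrt2$, so $R\subseteq\Omega_2\cup\Omega_*\cup\Omega_3$. Note that $x/2+y\le(x+4y)/3$ exactly when $x\le2y$. Thus the table gives $f_x\le\min\{(x+4y)/3,\ x/2+y\}$ in all three sectors. It also gives $f_y\le x+3y$, which in $\Omega_*$ amounts to $x\le5y$.

In~\ref{P:2}, we get $9/19\le x/y\le13/8$, so $R\subseteq\Omega_1\cup\Omega_2$. There $f_x\le x+y$ and $f_y\le x+2y$. The sum $f_x+f_y$ is $2x+2y$ or $3x/2+3y$, and both are at most $x+4y$ because $x\le2y$.

In~\ref{P:3}, we get $x/y\le13/24$, so $R\subseteq\Omega_0\cup\Omega_1$. There $f_y\le x+y$, because $\tau<1/3$. The difference $f(m,k)-(mn-3m^2/2)$ is zero if $m/k\le\tau$, and is $(2m^2-6mk+k^2)/2\le0$ if $\tau\le m/k\le1/2$.
\end{proof}

\subsection{Proof for the main result}\label{SUBSEC:main}
\begin{proof}[Proof of Theorem~\ref{THM:K4}]
We show that for all integers $m,k\ge0$, every graph $G$ on $n=m+4k$ vertices with $\nu(K_4,G)\le k$ satisfies
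\begin{equation}\label{equ:goal}
\mu(G)\ge f(m,k)-18n .
\end{equation}
By~\eqref{equ:Xi}, this gives $|G|\le\Xi(n,k)+19n$, as required.

Take a counterexample to~\eqref{equ:goal} with $n$ minimal. By~\eqref{equ:trivial}, we have $m\ge19$. We have $k\ge1$, since the case $k=0$ follows from Lemma~\ref{LEM:Turan} with $z=n/3$. We may assume that $G$ has a $4$-clique. Otherwise, add edges until the first one appears; this lowers $\mu(G)$ and gives $\nu(K_4,G)=1\le k$.

Deleting a vertex, a $4$-clique, or a $4$-clique and one further vertex leaves a graph to which~\eqref{equ:goal} applies, with parameters $(m-1,k)$, $(m,k-1)$, or $(m-1,k-1)$, respectively. In the last case the five deleted vertices span at most four non-edges. So Fact~\ref{FACT:basic}~\ref{F:del} gives
\begin{align}
h(v)&<\Delta_{10}-18 &&\text{for every vertex $v$,}\label{equ:v}\\
h(Q)&<\Delta_{01}-72 &&\text{for every $4$-clique $Q$,}\label{equ:Q}\\
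h(Q)+h(v)&<\Delta_{11}-86 &&\text{for every $4$-clique $Q$ and every $v\notin Q$.}\label{equ:Qv}
\end{align}
By Lemma~\ref{LEM:poor} and~\eqref{equ:poor}, there is an $s$-clique $S$ with $s\in\{1,2,3\}$ and
\begin{equation}\label{equ:S}
h(S)\ge m+sk-18 .
\end{equation}
In each of the three cases below we use the corresponding part of Proposition~\ref{PROP:differences}.

\medskip
\textbf{Case 1}: $m\ge3k/2$.

By~\eqref{equ:v}, every vertex has $h(v)<n/3$, so $S$ lies in a $4$-clique $Q$ by Fact~\ref{FACT:basic}~\ref{F:ext}. If $s\le2$, then~\eqref{equ:v} gives $h(S)<s(m/2+k-18)\le m+sk-18$. If $s=3$, then~\eqref{equ:Q} gives $h(S)\le h(Q)<m+3k-18$. Both contradict~\eqref{equ:S}.

\medskip
\textbf{Case 2}: $k/2\le m\le3k/2$.

By~\eqref{equ:Qv} and Lemma~\ref{LEM:extend}, the clique $S$ lies in a $4$-clique $Q$. If $s=1$, then~\eqref{equ:v} gives $h(S)<m+k-18$. If $s\ge2$, then~\eqref{equ:Q} gives $h(S)\le h(Q)<m+2k-18$. Both contradict~\eqref{equ:S}.

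\medskip
\textbf{Case 3}: $m\le k/2$.

Let $W$ be the set of vertices that lie in a $4$-clique. By~\eqref{equ:Q} and Fact~\ref{FACT:basic}~\ref{F:nbr}, every $4$-clique has more than $3k+18$ common neighbors, and these all belong to $W$. In particular, the minimum degree of $G[W]$ exceeds $3k\ge2n/3\ge2|W|/3$, so $G[W]$ is $4$-extendable by Fact~\ref{FACT:basic}~\ref{F:ext}. Hence every clique of $G[W]$ with at most three vertices has more than $3k+18$ common neighbors in $W$, and $G[W]$ has no poor clique.

Lemma~\ref{LEM:poor}, applied to $G[W]$, now gives $|W|\le4k+18$. Thus at least $z:=m-18$ vertices of $G$ lie in no $4$-clique. As $0\le z\le n/3$, Lemma~\ref{LEM:Turan} yields
\[
\mu(G)\ge zn-\frac{3z^2}{2}\ge mn-\frac{3m^2}{2}-18n\ge f(m,k)-18n .
\]
This contradicts the choice of $G$ and completes the proof.
\end{proof}

\section{Concluding remarks}\label{SEC:Remarks}
$\bullet$ To pass from $K_4$ to $K_r$, we only need a longer table.

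\begin{proof}[Proof of Theorem~\ref{THM:Kr}]
Let $t_0$ be the smaller root of $p(t):=(r-2)t^2-2(r-1)t+1$. Since $p(0)=1$ and $p(1/r)=-(r-1)(r-2)/r^2$, we have $0<t_0<1/r$, and $p\le0$ on $[t_0,1/r]$. Put $t_j:=\sqrt{j(j+1)}$ for $1\le j\le r-3$, and $t_{r-2}:=r-2$. Writing $w:=x+ry$, define $f$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccccc}
\toprule
Sector & $x/y$ & $f(x,y)$ & $f_x$ & $f_y$\\
\midrule
$\Omega_0$ & $[0,t_0]$ & $xw-\frac{(r-1)x^2}{2}$ & $w-(r-2)x$ & $rx$\\
$\Omega_j$ $(1\le j\le r-2)$ & $[t_{j-1},t_j]$ & $\frac{(x+jy)^2}{2j}$ & $\frac xj+y$ & $x+jy$\\
$\Omega_*$ & $[r-2,r-\frac32]$ & $\frac{w^2}{2(r-1)}-2y^2$ & $\frac{w}{r-1}$ & $\frac{rw}{r-1}-4y$\\
$\Omega_{r-1}$ & $[r-\frac32,\infty]$ & $\frac{(w-y)^2}{2(r-1)}$ & $\frac{x}{r-1}+y$ & $w-y$\\
\bottomrule
\end{tabular}
\end{center}
Again $f$ is continuous and $f(x,y)\le xw$. If $(m,k)\in\Omega_i$, then $F_i$ is defined and has $f(m,k)+O(n)$ non-edges. So it suffices to prove that $\mu(G)\ge f(m,k)-Cn$ whenever $G$ has $n=m+rk$ vertices and $\nu(K_r,G)\le k$. Here $C\ge c_r$ is sufficiently large in terms of $r$.

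Take a counterexample with $n$ minimal, and define $\Delta_{ab}$ and $R$ as before. Exactly as in Section~\ref{SUBSEC:main}, we have $m>C$ and $k\ge1$, we may assume that $G$ has an $r$-clique, and
\begin{equation}\label{equ:general}
h(v)<\Delta_{10}-C,\qquad h(Q)<\Delta_{01}-C,\qquad h(Q)+h(v)<\Delta_{11}
\end{equation}
for all vertices $v$ and $r$-cliques $Q$, with $v\notin Q$ in the last inequality.

\medskip
\textbf{Case 1}: $m>k/r$.

If $m\ge(r-2)k$, then $x/y\ge(r-2)(1-1/C)>t_{r-3}$ on $R$. Otherwise $k>C/(r-2)$, so $x/y=m/k+O_r(1/C)$ on $R$; then $R$ misses $\Omega_0$ and lies in the union of two consecutive sectors. Hence one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $R\subseteq\Omega_{r-2}\cup\Omega_*\cup\Omega_{r-1}$. Put $j:=r-2$. Since $\frac xj+y\le\frac{w}{r-1}$ exactly when $x\le jy$, we have $f_x\le\min\{\frac{w}{r-1},\frac xj+y\}$ on $R$. Also $f_y\le w-y=x+(j+1)y$, which in $\Omega_*$ follows from $w\le(2r-\frac32)y\le3(r-1)y$. In particular $\Delta_{10}\le\frac{n}{r-1}$, so $G$ is $r$-extendable by~\eqref{equ:general} and Fact~\ref{FACT:basic}~\ref{F:ext}.
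\item $R\subseteq\Omega_j\cup\Omega_{j+1}$ for some $1\le j\le r-3$. Then $f_x\le\frac xj+y$ and $f_y\le x+(j+1)y$ on $R$. In $\Omega_i$ with $1\le i\le r-2$, the inequality $f_x+f_y\le w$ is equivalent to $x\le i(r-1-i)y$, and this holds because $t_i\le i(r-1-i)$. Thus $\Delta_{11}\le n$, so $G$ is $r$-extendable by~\eqref{equ:general} and Lemma~\ref{LEM:extend}.
\end{enumerate}
In both situations $\Delta_{10}\le m/j+k$ and $\Delta_{01}\le m+(j+1)k$, and the poor $s$-clique $S$ given by Lemma~\ref{LEM:poor} lies in an $r$-clique $Q$. If $s\le j$, then $h(S)<s(m/j+k-C)\le m+sk-C$. If $s>j$, then $h(S)\le h(Q)<m+sk-C$. Both contradict~\eqref{equ:poor}.

\medskip
\textbf{Case 2}: $m\le k/r$.

Now $x/y\le1$ on $R$, so $R\subseteq\Omega_0\cup\Omega_1$, and there $f_y\le x+y$ because $t_0<1/r$. By~\eqref{equ:general}, every $r$-clique has more than $(r-1)k+C$ common neighbors. These lie in the set $W$ of vertices that belong to $r$-cliques. Since $(r-2)m\le k$, we have $(r-1)k\ge\frac{r-2}{r-1}n$. So $G[W]$ is $r$-extendable by Fact~\ref{FACT:basic}~\ref{F:ext}, and therefore it has no poor clique. Lemma~\ref{LEM:poor} gives $|W|\le rk+c_r$, and Lemma~\ref{LEM:Turan} with $z=m-c_r$ gives
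\[
\mu(G)+Cn\ge mn-\frac{(r-1)m^2}{2}\ge f(m,k).
\]
The last step is an equality in $\Omega_0$, and in $\Omega_1$ the difference of its two sides is $-k^2p(m/k)/2\ge0$. This contradicts the choice of $G$.
\end{proof}

$\bullet$ The linear error term absorbs both the base of the induction and the constant in Lemma~\ref{LEM:poor}. For this reason our argument does not recover the exact result of~\cite{ABHP15} for triangles, nor does it give the exact value of $\ex(n,(k+1)K_4)$ conjectured in~\cite{HHLZ}.

\end{document}
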